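# Homological finiteness of generic representations over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any ring and $k$ a commutative noetherian ring. We study finitely generated functors from finitely generated projective $A$-modules to finitely generated $k$-modules. We give a necessary and sufficient condition on $(A,k)$ for all these functors to be of type $FP_n$. With no hypothesis on $A$, we show that they are noetherian and of type $psf_\infty$, and we prove two conjectures of Djament, Touzé and Vespa previously established for commutative rings. We also obtain the optimal bound on the supports of resolutions of polynomial functors.

## 1. Introduction

Throughout, $A$ is an associative unital ring and $k$ is a nonzero commutative noetherian ring. Let $\mathbf P(A)$ be the category of finitely generated projective left $A$-modules, and $\mathcal F=\mathcal F(A,k)$ the category of all functors $\mathbf P(A)\to k\text{-Mod}$. Tensor products of functors are taken objectwise over $k$. The functors
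$$P^m(V)=k[\operatorname{Hom}_A(A^m,V)]=k[V^m]$$
are projective generators, and $P^m\otimes P^{m'}\cong P^{m+m'}$.

A functor $F$ is $FP_n$ (written $pf_n$ in [DT1]) if there is an exact sequence
$$X_n\to\dots\to X_0\to F\to0$$
in which each $X_i$ is a finite sum of functors $P^m$. It is $psf_n$ if there is such a sequence with possibly infinite sums, but with $m$ bounded. The index $\infty$ means "for all $n$".

Let $\mathcal C\subset\mathcal F$ be the class of **finitely generated functors whose values are finitely generated $k$-modules**.

### Previous results

The best results I know of are due to Djament and Touzé.

- Let $k$ be a field. If $A$ and $k\otimes_{\mathbb Z}A$ are right noetherian, every functor *of finite length* in $\mathcal C$ is $FP_\infty$ [DT1, Théorème 1]. Weaker sufficient conditions for $FP_n$ are given in [DT1, Cor. 8.2]. They require, among other things, that two-sided ideals whose index is finite and invertible in $k$ be $FP_{n-1}$ as right modules.
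- If $A$ is *commutative and essentially of finite type over* $\mathbb Z$, every functor in $\mathcal C$ is $FP_\infty$ [DT3, Introduction]. This builds on their work on polynomial functors [DT2].
- If $A$ is *commutative*, every functor in $\mathcal C$ is noetherian. If moreover $k$ is a field, they all have finite length exactly when $A$ has no finite quotient of the characteristic of $k$ [DT3]. This proves Conjectures 11.11.1 and 11.11.2 of [DTV] (numbered as cited in [DT3]) for commutative rings. The authors stress that commutativity is essential to their method.
- For any $A$, polynomial functors are $psf_\infty$ [DT1, Théorème 2]. In degree $d$, the terms $X_0,\dots,X_i$ need only ranks $m\le d(i+1)$ [DT1, Th. 4.4].

### New results

"Bimodule" means $(k,A)$-bimodule. A bimodule is *$k$-finite* if it is finitely generated over $k$. A *finite* module is one of finite cardinality.

**Theorem A.** *For any ring $A$ and any $1\le n\le\infty$, the following are equivalent.*

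*(a) Every functor in $\mathcal C$ is $FP_n$.*

*(b) Both of the following hold:*

- *(b1) every finite right $A$-module is finitely presented;*
- *(b2) every $k$-finite bimodule is $FP_n$ over the derived tensor product $k\otimes^{\mathbf L}_{\mathbb Z}A$.*

*If $k$ is a field, these are also equivalent to:*

*(a′) Every functor of finite length in $\mathcal C$ is $FP_n$.*

Condition (b2) is defined in §4. It can usually be read over an ordinary ring.

- If $\operatorname{Tor}_1^{\mathbb Z}(k,A)=0$, it means $FP_n$ as a right $k\otimes_{\mathbb Z}A$-module.
- If $k$ is a quotient of a $\mathbb Z$-torsion-free commutative noetherian ring $W$, it means $FP_n$ as a right $W\otimes_{\mathbb Z}A$-module. This covers all fields: take $W=k$ or a Cohen ring of $k$.

**Corollary 1.1.**

1. *If $A$ and $k\otimes_{\mathbb Z}A$ are right noetherian, every functor in $\mathcal C$ is $FP_\infty$.*
2. *Let $A=\mathbb Z[G]$ and $n\ge1$. Every functor in $\mathcal C$ is $FP_n$ if and only if the group $G$ is of type $FP_n$ over $k$.*
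3. *Let $A=\mathbb F_\ell[G]$, where $G$ is any finitely generated group and the prime $\ell$ is invertible in $k$. Then every functor in $\mathcal C$ is $FP_\infty$.*

Part 1 alone contains both $FP_\infty$ theorems quoted above. Part 3 shows that the conditions of [DT1, Cor. 8.2] are not necessary. It also answers a question of [DT1, Rem. 7.2] in the negative (Remark 5.1).

For a right $A$-module or bimodule $M$, put $\underline M(V)=M\otimes_AV$. The additive functors in $\mathcal F$ are exactly the $\underline L$ with $L$ a bimodule. Call a functor *standard* if it has the form
$$k[\underline Q]\otimes\underline L^{\otimes j},$$
where $Q$ is a finite right $A$-module, $L$ is a $k$-finite bimodule, and $j\ge0$.

**Theorem B.** *Let $A$ be any ring.*

1. *Every functor in $\mathcal C$ has a finite filtration whose layers are quotients of standard functors.*
2. *Every functor in $\mathcal C$ is noetherian.*
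3. *If $k$ is a field, every functor in $\mathcal C$ has finite length if and only if $A$ has no nonzero finite quotient ring of the same characteristic as $k$.*

Parts 2 and 3 prove the two conjectures of [DTV] for all rings.

**Theorem C.** *Let $A$ be any ring.*

1. *Every functor in $\mathcal C$ is $psf_\infty$.*
2. *Every polynomial functor of degree $\le d$ in $\mathcal F$ has a resolution whose $i$-th term is a sum of copies of $P^{d+i}$. As a bound valid for all rings, $d+i$ is optimal for every $d\ge1$ and $i\ge0$.*

As a consequence, the stable range $n\ge d(i+2)$ of [DT1] for the homology of matrix monoids improves to $n\ge d+i+1$ (Corollary 6.4).

We work only with the source categories $\mathbf P(A)$, the setting of Théorèmes 1 and 2 of [DT1]. General additive source categories are not treated.

## 2. The structure theorem

Let $M$ be a right $A$-module. Then $E=k[\underline M]$ is a functor with values in commutative $k$-algebras. An *ideal* of $E$ is a subfunctor $J$ such that each $J(V)$ is an ideal of $E(V)$. Sums and products of ideals are formed objectwise.

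For a submodule $N\subset M$, put
$$\mathfrak a_N=\ker\big(k[\underline M]\to k[\underline{M/N}]\big).$$
The ideal $\mathfrak a_N(V)$ is generated by the elements $[x\otimes v]-1$, where $v\in V$ and $x$ runs through any generating set of $N$.

The following is the key step. It combines noetherian induction with the Dedekind–Artin proof of independence of characters.

**Proposition 2.1.** *Let $J$ be an ideal of $E$ such that $k[M]/J(A)$ is a finitely generated $k$-module. Then $\mathfrak a_N^d\subset J$ for some submodule $N\subset M$ of finite index and some $d\ge1$.*

*Proof.* Call an ideal *good* if it contains such a power $\mathfrak a_N^d$. A finite product of good ideals is good: intersect the submodules and add the exponents.

Suppose that $J$ is not good. Since $k[M]/J(A)$ is a noetherian $k$-module, we may enlarge $J$ so that it is still not good, but every ideal $J'\supset J$ with $J'(A)\ne J(A)$ is good. Put
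$$N=\{x\in M:[x]-1\in J(A)\}.$$
This is a subgroup because $J(A)$ is an ideal. It is a submodule by naturality with respect to the endomorphisms of $A$. Naturality with respect to the maps $A\to V$ gives $\mathfrak a_N\subset J$. Hence $M/N$ is infinite.

Choose $x_1,x_2,\dots\in M$ pairwise incongruent modulo $N$. By noetherianity, for some $s\ge2$ there are $c_i\in k$ with
$$[x_s]\equiv\sum_{i<s}c_i[x_i]\pmod{J(A)}.$$
Fix $V$, and let $\chi_i(v)$ be the class of $[x_i\otimes v]$ in $E(V)/J(V)$. Each $\chi_i$ is a homomorphism from $V$ to the units of this ring. By naturality,
$$\chi_s=\sum_{i<s}c_i\chi_i.\tag{2.1}$$

Given $v_1,\dots,v_{s-1}\in V$, define operators on functions $f:V\to E(V)/J(V)$ by
$$(D_if)(v)=f(v+v_i)-\chi_i(v_i)f(v).$$
Then $D_i\chi_j=(\chi_j(v_i)-\chi_i(v_i))\chi_j$. Applying $D_1\cdots D_{s-1}$ to (2.1) and evaluating at $0$ gives
$$\prod_{i<s}\big(\chi_s(v_i)-\chi_i(v_i)\big)=0.$$
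After division by the units $\chi_i(v_i)$, this says
$$\prod_{i<s}\big([(x_s-x_i)\otimes v_i]-1\big)\in J(V).$$
Since $V$ and the $v_i$ were arbitrary,
$$\prod_{i<s}\big(J+\mathfrak a_{(x_s-x_i)A}\big)\subset J.$$
As $x_s-x_i\notin N$, each factor is strictly larger than $J$ at $A$, and so is good. Thus $J$ is good, a contradiction. ∎

**Proof of Theorem B(1).** Filtering by a finite list of generators, we may assume that $F\in\mathcal C$ is generated by one element $\xi\in F(A^m)$. Take $M=A^m$, so that $E=P^m$. Let $\phi:E\to F$ be the epimorphism $[f]\mapsto F(f)\xi$.

As in [DTV, §4], we use unipotent automorphisms. Consider the natural map
$$\psi_V:E(V)\to F(A^m\oplus V),\qquad[f]\mapsto F((\mathrm{id},f))\xi .$$
For $g:A^m\to V$, let $u_g(a,v)=(a,v+g(a))$. Then $\psi_V([g]y)=F(u_g)\psi_V(y)$, so $J=\ker\psi$ is an ideal. Since $\phi_V=F(\mathrm{pr}_V)\psi_V$, the functor $F$ is a quotient of $B=E/J$. Each $B(V)$ embeds in $F(A^m\oplus V)$, and is therefore finitely generated over $k$.

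Take $N$ and $d$ from Proposition 2.1. Put $Q=M/N$, and let $\mathfrak b\subset B$ be the image of $\mathfrak a_N$. Then $\mathfrak b^d=0$, and $B/\mathfrak b$ is a quotient of $k[\underline Q]$.

The natural map $\underline N\to\mathfrak b/\mathfrak b^2$, $y\mapsto[y]-1$, is additive. The $k$-span of its image is thus an additive functor with finitely generated values. So it is $\underline L$ for a $k$-finite bimodule $L$. It generates $\mathfrak b/\mathfrak b^2$ as a $B/\mathfrak b$-module. Multiplication in the associated graded algebra therefore gives epimorphisms
$$k[\underline Q]\otimes\underline L^{\otimes j}\twoheadrightarrow\mathfrak b^j/\mathfrak b^{j+1}.$$
The images of the $\mathfrak b^j$ in $F$ form the required filtration. ∎

## 3. Chain conditions

Let $\mathbf{FS}$ be the category of nonempty finite sets and surjections. We use the theorem of Sam and Snowden [SS, §8.1]: *for noetherian $k$, every finitely generated functor $\mathbf{FS}^{\mathrm{op}}\to k\text{-Mod}$ is noetherian.*

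Let $\theta:\mathbf{FS}^{\mathrm{op}}\to\mathbf P(A)$ be the functor $S\mapsto A^S$.

**Proposition 3.1.** *A functor $F$ lies in $\mathcal C$ if and only if $\theta^*F$ is finitely generated, and then $F$ is noetherian. The class $\mathcal C$ contains the standard functors. It is closed under subquotients, extensions, and the objectwise operations $\operatorname{Tor}_i^k$ for $i\ge0$.*

*Proof.* For a nonempty finite set $T$, put
$$U_T(S)=k[T^S]=\bigoplus_{\emptyset\ne T'\subset T}k[\operatorname{Surj}(S,T')].$$
These are finitely generated projective generators for functors on $\mathbf{FS}^{\mathrm{op}}$. They have free values, and $U_T\otimes U_{T'}=U_{T\times T'}$. By the Sam–Snowden theorem, every finitely generated functor on $\mathbf{FS}^{\mathrm{op}}$ has a resolution by finite sums of the $U_T$. Tensoring two such resolutions shows that finite generation is preserved by all $\operatorname{Tor}^k_i$, including $\otimes$.

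We have $\theta^*k[\underline Q]=U_Q$. The functor $\theta^*\underline L$ is $S\mapsto L^S$. It is a quotient of $U_T$ if $T\subset L$ is a finite set of $k$-module generators containing $0$. So $\theta^*F$ is finitely generated when $F$ is standard. By Theorem B(1), the same holds for every $F\in\mathcal C$.

Conversely, every object of $\mathbf P(A)$ is a retract of some $A^S$. Hence subfunctors of $F$ are determined by their restrictions along $\theta$. If $\theta^*F$ is finitely generated, it is noetherian with finitely generated values, and so is $F$. The closure properties follow. ∎

This proves Theorem B(2). The next lemma uses Fourier duality, as in the treatment of finite rings in [DTV, §11].

**Lemma 3.2.** *If $k$ is a field and $|Q|$ is invertible in $k$, the standard functor $T=k[\underline Q]\otimes\underline L^{\otimes j}$ has finite length.*

*Proof.* Extension of scalars preserves strict inclusions of subfunctors, so we may assume that $k$ is algebraically closed. Define $DT\in\mathcal F(A^{\mathrm{op}},k)$ by $DT(V)=T(V^\vee)^*$, where $V^\vee$ is the $A$-dual and $*$ denotes the $k$-dual.

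For finite abelian groups $G$ of order invertible in $k$, there is a natural isomorphism $k[G]^*\cong k[\operatorname{Hom}(G,k^\times)]$. The functor $V\mapsto\operatorname{Hom}(\underline Q(V^\vee),k^\times)$ is additive with finite values, and $D\underline L$ is additive with finite-dimensional values. So $DT$ is standard, hence noetherian. Therefore $T$ is artinian as well as noetherian. ∎

**Proof of Theorem B(3).** Suppose $A$ has no such quotient. Then every finite module $Q$ has order invertible in $k$. Otherwise, with $p=\operatorname{char}k$, the image of $A$ acting on $Q/pQ\neq0$ would be such a quotient. Now apply Theorem B(1) and Lemma 3.2.

Conversely, let $Q$ be a nonzero finite quotient ring of characteristic $p=\operatorname{char}k$. Let $\mathfrak a$ be the augmentation ideal of $k[\underline Q]\in\mathcal C$. Each $\mathfrak a(V)$ is nilpotent, while $\mathfrak a^d(A^d)\ne0$. So the powers $\mathfrak a^d$ decrease strictly. ∎

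## 4. The property $FP_n$ for the two basic kinds of functor

### 4.1. Formalities

Consider the derived category of a small dg category concentrated in homological degrees $\ge0$. The cases we need are $D(\mathcal F)$ and the derived category of a dg ring. An object is *connective* if its negative homology vanishes.

Declare every connective object to be $FP_{-1}$. For $n\ge0$, a connective object $X$ is $FP_n$ if there is a triangle
$$X'\to P\to X\to X'[1],$$
where $P$ is a finite sum of representable modules and $X'$ is $FP_{n-1}$. Thus $X$ is $FP_0$ exactly when $H_0X$ is finitely generated. For modules over ordinary rings, and for objects of $\mathcal F$, this is the usual notion.

The usual rules hold for a triangle $X\to Y\to Z\to X[1]$ of connective objects.

- **(F1)** If $X$ and $Z$ are $FP_n$, so is $Y$.
- **(F2)** If $X$ is $FP_{n-1}$ and $Y$ is $FP_n$, then $Z$ is $FP_n$.
- **(F3)** If $Y$ is $FP_n$ and $Z$ is $FP_{n+1}$, then $X$ is $FP_n$.

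Indeed, $\operatorname{Hom}(P,X[1])=0$ for connective $X$, so the horseshoe argument gives (F1). Rotating the triangle gives (F2). For (F3), choose $Z'\to P\to Z$ with $Z'$ of type $FP_n$. The homotopy pullback of $Y$ and $P$ over $Z$ is $X\oplus P$, and is an extension of $Y$ by $Z'$. Apply (F1), then (F2).

We also use the following standard fact [DT1, Cor. 1.6].

- **(F4)** Let $X_\bullet$ be a nonnegative complex of projectives in $\mathcal F$, finitely generated in degrees $\le n$. If $H_iX$ is $FP_{n-1}$ for every $i>0$, then $H_0X$ is $FP_n$.

The next lemma is a derived form of [DT1, Prop. 1.9].

**Lemma 4.1.** *Let $\Phi$ be a triangulated functor between two such derived categories. Assume that:*

- *$\Phi$ preserves connective objects;*
- *$\Phi$ sends representables to $FP_\infty$ objects;*
- *for connective $X$, if $H_0\Phi X$ is finitely generated, then so is $H_0X$.*

*Then a connective $X$ is $FP_n$ if and only if $\Phi X$ is.*

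*Proof.* Use induction on $n$, starting at $-1$. For $n\geq 0$, either condition implies that $H_0X$ is finitely generated. Choose a triangle $X'\to P\to X$ with $P$ a finite sum of representables and $X'$ connective. By (F2) and (F3), $X$ is $FP_n$ exactly when $X'$ is $FP_{n-1}$. Likewise, $\Phi X$ is $FP_n$ exactly when $\Phi X'$ is $FP_{n-1}$. ∎

**Lemma 4.2.** *The following functors preserve and reflect $FP_n$:*

1. *restriction $\mathcal F(A,k)\to\mathcal F(A,W)$ along a surjection $W\to k$ of commutative noetherian rings;*
2. *extension of scalars along a field extension.*

*Proof.* Both are exact and reflect finite generation. The second sends $P^m$ to $P^m$. For the first, tensor $W[V^m]$ with a resolution of $k$ by finitely generated free $W$-modules. This shows that $V\mapsto k[V^m]$ is $FP_\infty$ in $\mathcal F(A,W)$. Apply Lemma 4.1. ∎

### 4.2. Additive functors

Choose a quasi-isomorphism of dg rings $\tilde k\to k$, with $\tilde k$ nonnegatively graded and degreewise free over $\mathbb Z$. Put
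$$R=\tilde k\otimes_{\mathbb Z}A^{\mathrm{op}}.$$
Then $H_0R=k\otimes_{\mathbb Z}A^{\mathrm{op}}$ and $H_1R=\operatorname{Tor}_1^{\mathbb Z}(k,A)$, and the other homology groups vanish. A bimodule is **$FP_n$ over $k\otimes^{\mathbf L}_{\mathbb Z}A$** if it is $FP_n$ as a left dg $R$-module.

We use the Breen–Deligne resolution [Sc, Th. 4.5]: *there is a resolution $C_\bullet(G)\to G$, natural in the abelian group $G$, in which each $C_i$ is a finite sum of functors $G\mapsto\mathbb Z[G^r]$.*

(This also follows from [DT2, Théorème 2] with $A=k=\mathbb Z$, which gives such a resolution on finitely generated free groups. By Yoneda, its differentials are defined for all $G$. Exactness extends to free groups by filtered colimits. It extends to all groups by free simplicial resolutions, since $\mathbb Z[-]$ preserves weak equivalences.)

**Proposition 4.3.** *For a bimodule $L$, the functor $\underline L$ is $FP_n$ in $\mathcal F(A,k)$ if and only if $L$ is $FP_n$ over $k\otimes^{\mathbf L}_{\mathbb Z}A$.*

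*Proof.* A quasi-equivalence of dg categories induces an equivalence of derived categories [Ke]. So restriction along $\tilde k\to k$ identifies $D(\mathcal F)$ with the derived category of functors from $\mathbf P(A)$ to dg $\tilde k$-modules. Consequently $X\mapsto X\otimes_A-$ defines a triangulated functor
$$\Phi:D(R)\to D(\mathcal F),\qquad H_i\Phi X=\underline{H_iX}.$$
A bimodule is finitely generated exactly when the associated functor is. There are natural quasi-isomorphisms of dg $\tilde k$-modules
$$(\Phi R)(V)=\tilde k\otimes_{\mathbb Z}V\ \longleftarrow\ \tilde k\otimes_{\mathbb Z}C_\bullet(V)\ \longrightarrow\ k\otimes_{\mathbb Z}C_\bullet(V),$$
because $\tilde k$ and $C_\bullet(V)$ are nonnegative complexes of free abelian groups. The last complex consists of finite sums of functors $P^r$. Hence $\Phi R$ is $FP_\infty$, and Lemma 4.1 applies. ∎

In particular, the notion does not depend on $\tilde k$. If $\operatorname{Tor}_1^{\mathbb Z}(k,A)=0$, then $R$ is quasi-isomorphic to $H_0R$, and the notion is the ordinary one. Together with Lemma 4.2(1), this justifies both descriptions of (b2) in the introduction.

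**Remark 4.4.** Proposition 4.3 is incompatible with the degree shift $2p-3$ stated in the arXiv text of [DT1, Cor. 5.7(4), Th. 5.9, Ex. 5.10]. That shift overlooks the term $\operatorname{Tor}_1^{\mathbb Z}(V,\mathbb F_p)$, which universal coefficients place in degree $1$ of the mod $p$ cubical homology. We do not use those statements, and the main theorems of [DT1] do not need the shift.

### 4.3. Linearizations

Let $C$ be a nonnegative complex of right $A$-modules, and let $\Gamma C$ be the simplicial module given by the Dold–Kan correspondence. Each $(\Gamma C)_i$ is a finite sum of modules $C_j$ with $j\le i$. Write $k\langle C\rangle$ for the chain complex of the simplicial functor $k[\underline{\Gamma C}]$.

At $V$, this complex computes the $k$-homology of a simplicial abelian group with homotopy groups $H_i(C)\otimes_AV$. Hence $H_0k\langle C\rangle=k[\underline{H_0C}]$. Moreover:

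$(*)$ *If an integer $e$ invertible in $k$ kills $H_iC$ for all $i>0$, then $k\langle C\rangle$ is a resolution of $k[\underline{H_0C}]$.*

Indeed, each component of the simplicial abelian group is a simple space whose homotopy groups are killed by $e$. By Serre's Hurewicz theorem modulo a class, its reduced homology vanishes with coefficients in $\mathbb Z[1/e]$, and hence in $k$.

**Proposition 4.5.** *Let $Q$ be a finitely generated right $A$-module.*

1. *If $Q$ is $FP_n$, so is $k[\underline Q]$.*
2. *If $k[\underline Q]$ is finitely presented, so is $Q$.*
3. *If $Q$ is finitely presented and killed by an integer $e$ invertible in $k$, then $k[\underline Q]$ is $FP_\infty$.*

Parts 1 and 2 are known [DT1, Prop. 7.1, Rem. 7.2]. Part 3 is the reason that (b1) does not depend on $n$.

*Proof.* (1) Apply $(*)$ to a free resolution of $Q$ that is finitely generated in degrees $\le n$.

(2) Write $Q=A^m/N$. The kernel $\mathfrak a_N$ of $P^m\to k[\underline Q]$ is a finitely generated functor. It is the directed union of the $\mathfrak a_{N'}$ with $N'\subset N$ finitely generated. So $\mathfrak a_N=\mathfrak a_{N'}$ for some such $N'$. Evaluating at $A$ gives $N=N'$.

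(3) Let $C'=(A^b\to A^a)$ be a presentation of $Q$, placed in degrees $1$ and $0$. Let $C$ be the cone of multiplication by $e$ on $C'$. Then $H_0C=Q/eQ=Q$, and $e^2$ kills all the homology of $C$. By $(*)$, $k\langle C\rangle$ resolves $k[\underline Q]$. Every $C_i$ is finitely generated and free, so every term of this resolution is some $P^m$. ∎

## 5. Proof of the criterion

**Proof of Theorem A.** We may assume that $n$ is finite.

*(a) implies (b).* The functors $k[\underline Q]$ for $Q$ finite, and $\underline L$ for $L$ $k$-finite, lie in $\mathcal C$. Apply Propositions 4.5(2) and 4.3.

*(b) implies (a).* We proceed in three steps.

**Step 1.** *Assume (b2), and let $p$ be a prime that is not invertible in $k$. Then every finite right $A$-module of $p$-power order is $FP_n$.*

By (F1), it suffices to treat a finite module $S$ with $pS=0$. Let $\kappa$ be the residue field of a maximal ideal of $k$ containing $p$. By (b2) and Proposition 4.3, $\kappa\otimes_{\mathbb F_p}\underline S$ is $FP_n$ in $\mathcal F(A,k)$.

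Three applications of Lemma 4.2 show, in turn, that this functor is $FP_n$ in $\mathcal F(A,\kappa)$, that $\underline S$ is $FP_n$ in $\mathcal F(A,\mathbb F_p)$, and that $\underline S$ is $FP_n$ in $\mathcal F(A,\mathbb Z)$. Proposition 4.3 with coefficients $\mathbb Z$ now shows that $S$ is $FP_n$ over $A$.

**Step 2.** *Every standard functor is a finite tensor product of $FP_n$ functors in $\mathcal C$.*

The factors $\underline L$ are $FP_n$ by (b2). The primary decomposition $Q=\bigoplus_pQ_p$ gives $k[\underline Q]=\bigotimes_pk[\underline{Q_p}]$. If $p$ is invertible in $k$, use (b1) and Proposition 4.5(3). Otherwise use Step 1 and Proposition 4.5(1).

**Step 3.** We prove by induction on $r\le n$ that every functor in $\mathcal C$ is $FP_r$. For $r=0$ this holds by definition. Assume it for $r-1$.

Let $F,G\in\mathcal C$ be $FP_r$. Tensor together resolutions of $F$ and $G$ by sums of functors $P^m$, with finite sums in degrees $\le r$. The result is a complex of projectives, finitely generated in degrees $\le r$, with homology $\operatorname{Tor}^k_i(F,G)$. These functors lie in $\mathcal C$ by Proposition 3.1, so they are $FP_{r-1}$. By (F4), $F\otimes G$ is $FP_r$. By Step 2, every standard functor $T$ is therefore $FP_r$.

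A subfunctor $U\subset T$ lies in $\mathcal C$, so it is $FP_{r-1}$. By (F2), $T/U$ is $FP_r$. Theorem B(1) and (F1) complete the induction.

*The case of a field.* Clearly (a) implies (a′). Assume (a′). The functors $\underline L$ with $L$ $k$-finite have finite length, so (b2) holds. It suffices to check (b1) for a finite simple module $S$, which is killed by some prime $p$. If $p=\operatorname{char}k$, use Step 1. Otherwise $k[\underline S]$ has finite length by Lemma 3.2, and Proposition 4.5(2) applies. ∎

**Proof of Corollary 1.1.** (1) Condition (b1) is clear. The $k$-module $k$ has a finite filtration with layers $k/\mathfrak p$, where $\mathfrak p$ is prime. The bimodule $\operatorname{Tor}_1^{\mathbb Z}(k/\mathfrak p,A)$ is zero if $k/\mathfrak p$ has characteristic $0$. In characteristic $p$ it is
$$(k/\mathfrak p)\otimes_{\mathbb F_p}\{a\in A:pa=0\},$$
which is finitely generated because $A$ is right noetherian. Since $H_0R$ is left noetherian, it follows that $H_1R$ is finitely generated over $H_0R$.

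Let $X$ be a connective dg $R$-module with every $H_iX$ finitely generated. Choose a map $R^a\to X$ that is surjective on $H_0$. Its fibre is again connective with finitely generated homology in each degree. By iteration, $X$ is $FP_\infty$. This gives (b2).

(2) Here $A$ is torsion-free, so (b2) concerns ordinary $k[G]$-modules. It implies that the trivial module $k$ is $FP_n$.

Conversely, let $X_\bullet\to k$ be a free $k[G]$-resolution, finitely generated in degrees $\le n$, and let $L$ be $k$-finite. With the diagonal action, $L\otimes_kX_\bullet$ resolves $L$. Its terms in degrees $\le n$ are induced from finitely generated $k$-modules, so they are $FP_\infty$. By (F2), $L$ is $FP_n$. Thus (b2) holds. Also $G$ is finitely generated, being $FP_1$ over $k\ne0$. The same argument over $\mathbb Z$, with $n=1$, gives (b1).

(3) The same argument over $\mathbb F_\ell$ gives (b1). Condition (b2) is trivial, since $k\otimes_{\mathbb Z}A=0$. ∎

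**Remark 5.1.** Djament and Touzé ask whether, over a field $k$, the property $FP_n$ for $k[\underline Q]$ implies $FP_n$ for $Q$ when $n>1$ [DT1, Rem. 7.2]. It does not. Take $k=\mathbb Q$, $G=\mathbb Z\wr\mathbb Z$, $A=\mathbb F_2[G]$ and $Q=\mathbb F_2$. The group $G$ is finitely generated, and $H_2(G;\mathbb F_2)$ is infinite-dimensional. So $Q$ is finitely presented but not $FP_2$, whereas $k[\underline Q]$ is $FP_\infty$. For this ring, the hypotheses of [DT1, Cor. 8.2] fail already at $n=2$.

## 6. Supports of resolutions

### 6.1. Regularity

We use a notion modelled on the Castelnuovo–Mumford regularity of FI-modules [CE]. For a contravariant functor $G$ from $\mathbf P(A)$ to $k$-modules and a connective $X\in D(\mathcal F)$, put
$$\operatorname{Tor}_i(G,X)=H_i\big(G\otimes^{\mathbf L}_{\mathbf P(A)}X\big).$$
Recall that $G\otimes_{\mathbf P(A)}P^m=G(A^m)$. If $G(A^m)=0$, then $G(A^j)=0$ for all $j\le m$.

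For $r\ge0$, let $\mathcal R_r$ be the class of connective $X$ such that
$$\operatorname{Tor}_i(G,X)=0\quad\text{whenever } i\ge0\text{ and }G(A^{r+i})=0.$$
Then $\mathcal R_r\subset\mathcal R_{r+1}$ and $P^r\in\mathcal R_r$. The class $\mathcal R_r$ is closed under sums and filtered colimits of complexes.

**Lemma 6.1.**

1. *$X\in\mathcal R_r$ if and only if $X$ is quasi-isomorphic to a nonnegative complex whose $i$-th term is a sum of copies of $P^{r+i}$.*
2. *If $X\in\mathcal R_r$ and $Y\in\mathcal R_s$, then $X\otimes_k^{\mathbf L}Y\in\mathcal R_{r+s}$.*
3. *If the $t$-th column of a first-quadrant double complex lies in $\mathcal R_{r+t}$ for every $t$, then its total complex lies in $\mathcal R_r$.*

*Proof.* (1) Sufficiency is clear. For necessity, first suppose that a functor $H$ satisfies $\operatorname{Tor}_0(G,H)=0$ whenever $G(A^m)=0$. We claim that $H$ is generated by $H(A^m)$. Let $H'$ be its quotient by the subfunctor so generated, and take $G=\operatorname{Hom}_{\mathbb Z}(H',\mathbb Q/\mathbb Z)$. Then $G\otimes_{\mathbf P(A)}H'=0$. The evaluation pairings factor through this group, so $H'=0$.

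Now construct a resolution by killing homology. Suppose we have a map $C_{<i}\to X$, with $C_{<i}$ of the required form, whose cone $Z$ has no homology below degree $i$. If $G(A^{r+i})=0$, then $G\otimes_{\mathbf P(A)}C_{<i}=0$. Therefore
$$\operatorname{Tor}_0(G,H_iZ)=\operatorname{Tor}_i(G,Z)=\operatorname{Tor}_i(G,X)=0.$$
So $H_iZ$ can be killed by adding copies of $P^{r+i}$ in degree $i$.

(2) Tensor the resolutions from (1).

(3) Filter by columns. The $t$-th column $X^{(t)}$ contributes $\operatorname{Tor}_{i-t}(G,X^{(t)})$ in degree $i$. This vanishes if $G(A^{r+i})=0$. ∎

Let $\Delta$ be the exact functor defined by $F(V\oplus A)=F(V)\oplus\Delta F(V)$. A functor is polynomial of degree $\le d$ when $\Delta^{d+1}F=0$. The next argument refines the proof of Schwartz's lemma in [FLS, §10] and [DT1, Prop. 4.3].

**Proposition 6.2.** *If $F\in\mathcal F$ and $\Delta F\in\mathcal R_r$, then $F\in\mathcal R_{r+1}$. Hence polynomial functors of degree $\le d$ lie in $\mathcal R_d$.*

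*Proof.* Let $H$ be the quotient of $F$ by the subfunctor generated by $F(A^{r+1})$. Then $\Delta H$ is a quotient of $\Delta F$ that vanishes on $A^r$. Since $\Delta F$ is generated by its value on $A^r$, we get $\Delta H=0$. So $H$ is constant, and therefore zero.

There is thus an exact sequence $0\to F'\to X_0\to F\to0$ with $X_0$ a sum of copies of $P^{r+1}$. Since $\Delta P^m\cong P^m\otimes k[A^m\setminus\{0\}]$, the functor $\Delta X_0$ is also such a sum. The exact sequence
$$\operatorname{Tor}_{i+1}(G,\Delta F)\to\operatorname{Tor}_i(G,\Delta F')\to\operatorname{Tor}_i(G,\Delta X_0)$$
shows that $\Delta F'\in\mathcal R_{r+1}$. Repeating the argument with $(F',r+1)$, and so on, gives a resolution of $F$ whose $i$-th term is a sum of copies of $P^{r+1+i}$.

Constant functors have resolutions by sums of $P^0$, so they lie in $\mathcal R_0$. The last assertion follows by induction on $d$. ∎

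**Proposition 6.3.** *If a right $A$-module $Q$ is generated by $m$ elements, then $k[\underline Q]\in\mathcal R_m$.*

*Proof.* Let $f:D\to C'$ be a map of nonnegative complexes of right $A$-modules. We first prove:
$$k\langle C'\rangle\in\mathcal R_r\ \text{ and }\ k\langle D\rangle\in\mathcal R_1\quad\Longrightarrow\quad k\langle\operatorname{Cone}f\rangle\in\mathcal R_r.\tag{6.1}$$

Regard $f$ as a double complex with two columns, and apply $\Gamma$ in both directions. The resulting bisimplicial module has $t$-th column $\Gamma C'\oplus(\Gamma D)^t$. By the Eilenberg–Zilber theorem, its diagonal is weakly equivalent to $\Gamma(\operatorname{Cone}f)$.

Tensoring with a projective module and linearizing both preserve weak equivalences. By Eilenberg–Zilber again, $k\langle\operatorname{Cone}f\rangle$ is quasi-isomorphic to the total complex of a double complex whose $t$-th column is quasi-isomorphic to
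$$k\langle C'\rangle\otimes k\langle D\rangle^{\otimes t}.$$
All values are $k$-free, so these tensor products are derived. Parts 2 and 3 of Lemma 6.1 give (6.1).

We have $k\langle A[0]\rangle\simeq P^1$ and $A[s]=\operatorname{Cone}(A[s-1]\to0)$. Induction using (6.1) gives $k\langle A[s]\rangle\in\mathcal R_1$ for all $s\ge0$.

Now take a free resolution $C$ of $Q$ with $C_0=A^m$, and choose bases. It is the filtered union of the subcomplexes that contain $C_0$ and are spanned by finitely many basis elements. Each such subcomplex is obtained from $C_0$ by finitely many cones on maps from complexes $A[s]$. Since $k\langle C_0\rangle\simeq P^m$, (6.1) and passage to the colimit give $k\langle C\rangle\in\mathcal R_m$. By $(*)$, this complex resolves $k[\underline Q]$. ∎

### 6.2. Proof of Theorem C

(1) Let $T=k[\underline Q]\otimes\underline L^{\otimes j}$ be standard. The first factor has free values, and the second is polynomial of degree $\le j$. By Propositions 6.2 and 6.3 and Lemma 6.1, $T$ lies in some $\mathcal R_r$. So $T$ is $psf_\infty$.

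Rules (F1) and (F2) also hold for $psf_n$ and short exact sequences, by the horseshoe and mapping cone constructions. Every functor in $\mathcal C$ is $psf_0$. Suppose they are all $psf_{n-1}$. Subfunctors of standard functors lie in $\mathcal C$, so quotients of standard functors are $psf_n$. By Theorem B(1), every functor in $\mathcal C$ is $psf_n$.

(2) The resolution exists by Proposition 6.2 and Lemma 6.1(1).

For optimality, fix $d\ge1$ and $i\ge0$, and take $A=k=\mathbb F_q$ with $q\ge i(d+1)$. We show that the exterior power $\Lambda^d$ admits no exact sequence
$$X_i\to\dots\to X_0\to\Lambda^d\to0\tag{6.2}$$
whose terms $X_0,\dots,X_i$ are sums of functors $P^j$ with $j<d+i$. For $i=0$ this is clear. Let $i\ge1$ and $V=k^{d+i}$.

For a functor $F$, define a complex $\Sigma(F)$ by
$$\Sigma_0(F)=F(V),\qquad\Sigma_t(F)=\bigoplus_{U_1\subsetneq\dots\subsetneq U_t\subsetneq V}F(U_1).$$
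Here $U_1=0$ is allowed, and the differential is the alternating sum of the maps that delete one subspace. This construction is exact in $F$ and commutes with sums.

For $j<d+i$, the complex $\Sigma(P^j)$ is a direct sum indexed by the maps $f:k^j\to V$. The summand for $f$ is the augmented chain complex of the poset of proper subspaces containing $\operatorname{im}f$. This poset has a least element, so $\Sigma(P^j)$ is acyclic. By dimension shifting, (6.2) would force $H_i\Sigma(\Lambda^d)=0$.

However, $\Sigma_{i+1}(\Lambda^d)=0$, and $\dim\Sigma_i(\Lambda^d)$ is the number $N$ of flags with dimensions $d,d+1,\dots,d+i-1$. A flag contributing to $\Sigma_{i-1}$ omits one of these $i$ dimensions. It can be completed in at least $q+1$ ways, and its summand has dimension at most $d+1$. Hence
$$\dim\Sigma_{i-1}(\Lambda^d)\le\frac{i(d+1)}{q+1}\,N<N.$$
So $H_i\Sigma(\Lambda^d)\ne0$, a contradiction. ∎

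### 6.3. Matrix monoids

Let $M_n(A)$ be the multiplicative monoid of $n\times n$ matrices over $A$.

**Corollary 6.4.** *Let $A$ be any ring.*

1. *For $F,G\in\mathcal F$, consider the map*
$$\operatorname{Ext}^i_{\mathcal F}(F,G)\to\operatorname{Ext}^i_{k[M_n(A)]}(F(A^n),G(A^n)).$$
*If $F\in\mathcal C$, it is bijective for all large $n$, with a bound independent of $G$. If $F$ is polynomial of degree $\le d$, it is injective for $n\ge d+i$ and bijective for $n\ge d+i+1$.*

2. *Let $B:\mathbf P(A)^{\mathrm{op}}\times\mathbf P(A)\to\mathbf{Ab}$ be polynomial of degree $\le d$ in one variable. Then*
$$HH_i(\mathbb Z[M_n(A)];B(A^n,A^n))\to HH_i(\mathbf P(A);B)$$
*is surjective for $n\ge d+i$ and bijective for $n\ge d+i+1$.*

*Proof.* Suppose $F$ has a partial resolution $X_j\to\dots\to X_0$ by sums of $P^m$ with $m\le n$. By [DT1, Prop. 2.8, Cor. 2.10, §4.1], the first map is bijective for $i<j$ and injective for $i=j$.

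Suppose the same condition holds for $B$ in one variable, for each fixed value of the other. By [DT1, Props. 2.16, 2.18], the second map is bijective for $i<j$ and surjective for $i=j$.

Now apply Theorem C, using $\mathbf P(A)^{\mathrm{op}}\simeq\mathbf P(A^{\mathrm{op}})$ for the contravariant variable. ∎
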